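\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\En}{\mathcal E}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\nolinkurl{arXiv:#1}}}
\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{\z@}%
  {12pt plus 3pt minus 2pt}{5pt plus 1pt}{\normalfont\bfseries}}
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{\z@}%
  {8pt plus 2pt minus 1pt}{-.5em}{\normalfont\itshape}}
\makeatother

\title[A short proof of Yau's conjecture for constant scalar curvature]
{A short proof of Yau's first eigenvalue conjecture in the case of constant
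scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42, 58J50. Secondary 35P15}
\keywords{Minimal hypersurface, first eigenvalue, constant scalar curvature,
single-layer potential, trace inequality}

\begin{document}
\begin{abstract}
R.~Chen recently proved that a closed connected embedded minimal hypersurface
of $\Sph^{n+1}$ with constant scalar curvature has first eigenvalue $n$, and
that its first eigenfunctions are restrictions of linear functions. We give a
short proof that treats all dimensions and all nonzero values of $|A|^2$
together. A first eigenfunction orthogonal to the linear functions would
produce an $\R^{n+2}$-valued harmonic function with a prescribed jump across
the hypersurface. Green's formula determines its energy, and two elementary
estimates on a normal collar show that this energy is too small.
\end{abstract}
\maketitle

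\section{Introduction}
Throughout, $M^n\subset\Sph^{n+1}\subset\R^{n+2}$ is a smooth minimal
hypersurface of the unit sphere that is closed, connected and embedded. Its
position vector is $X=(X^1,\ldots,X^{n+2})$, its shape operator is $A$, and
$S=|A|^2$. Let $\lambda_1$ be the least positive eigenvalue of $L=-\Delta_M$.

Minimality is equivalent to $LX=nX$ \cite{Takahashi}, so $\lambda_1\le n$.
Yau conjectured that equality always holds \cite[Problem~100]{Yau}. The scalar
curvature of $M$ equals $n(n-1)-S$. When it is constant, Chen proved the
conjecture and also determined the first eigenspace \cite[Theorem~1.1]{Chen}.
Our purpose is to give a simpler proof of that result.

\begin{theorem}[Chen]\label{main}
Let $n\ge1$, and suppose that $S$ is constant on $M$. Then
\[
 \lambda_1=n,\qquad
 \ker(L-n)=V_X:=\operatorname{span}\{X^1,\ldots,X^{n+2}\}.
\]
The dimension of $V_X$ is $n+1$ for an equator and $n+2$ otherwise.
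\end{theorem}

With no assumption on $S$, Choi and Wang deduced $\lambda_1\ge\frac n2$ from
Reilly's formula \cite{ChoiWang,Reilly}. Estimates on a collar of $M$ led to
the improvements of Duncan, Sire and Spruck \cite{DSS} and of Zhao
\cite{Zhao}. For constant $S$, Zhao's bound is $(\frac12+c)n$ with an absolute
constant $c>0$. The equality $\lambda_1=n$ for isoparametric $M$ is due to
Tang and Yan \cite{TangYan}, and Ge and Yang have given a spinorial proof of it
\cite{GeYang}.

The proof in \cite{Chen} first uses classification theorems and the gap
theorem of Suh and Yang \cite{SuhYang} to reduce to $n\ge4$ and
$S>\frac{10n}{7}$. It then bounds the energy of a potential from both sides.
The lower bound involves the traces of $A^3,\ldots,A^6$. The upper bound
involves two heat kernels, Hamilton's matrix Harnack inequality, and the
spherical harmonics of degrees two and three. None of these ingredients is
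needed below. Apart from linear elliptic theory and the basic equations of a
hypersurface, we use only Simons' inequality.

\subsection{The potential and its harmonic gradient}
If the theorem fails, there is a first eigenfunction $f\perp V_X$. As in
\cite{Chen}, we form a single-layer potential with density $f$, extend it
homogeneously with degree one, and study its Euclidean gradient $F$. The jump
of $F$ across $M$ is a multiple of $f\nu$, where $\nu$ is the unit normal. The
width of our collar, the integral formula used for its Jacobian, and the factor
$(1-z)^{3/2}$ in our cutoff also come from \cite{Chen}.

We make two changes. First, we take the potential for the operator
$\bar\Delta+n+1$ on the sphere instead of $\bar\Delta$. It exists precisely
because $f\perp V_X$, and it makes $F$ harmonic on each side of $M$. We can
then enlarge the jump of $F$ by subtracting an explicit extension of $f\nu$,
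and Green's formula shows that the cost in energy is only of second order.

Second, we use the average of the two traces of $F$ as well as their
difference. The $\R^{n+2}$-valued function $\nabla f$ has mean zero, a fact
used for another purpose in \cite[Section~7]{Chen}. We test the average against
it and apply the Poincar\'e inequality of $M$, whose constant is the eigenvalue
of $f$ itself. This produces a term at least as large as the whole energy of
$F$. The unknown size of the potential therefore cancels, and no upper bound
for it is required.

Section~\ref{sec:potential} constructs $F$. Section~\ref{sec:collar} proves a
trace inequality and an extension inequality, and Section~\ref{sec:comparison}
combines them. Section~\ref{sec:pinching} observes that the same proof allows
$S$ to vary slightly.

\section{A first eigenfunction and its potential}\label{sec:potential}
The complement of $M$ has two components $\Omega_+$ and $\Omega_-$. Let $\nu$
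point into $\Omega_+$, and set $A=-d\nu$. We write $\nabla$ and $d\sigma$ for
the connection and measure of $M$, and $\bar\nabla$ and $\bar\Delta$ for the
connection and Laplacian of the sphere. The symbols $(\cdot,\cdot)$ and
$\|\cdot\|$ refer to $L^2(M,d\sigma)$. Operators act on $\R^{n+2}$-valued
functions componentwise. The Codazzi equation and $\tr A=0$ give $L\nu=S\nu$.

\paragraph{The equator and the range of $S$.}
If a nonzero linear function vanishes on $M$, then $M$ is an open and closed
subset of an equator, and so equals it. This gives the stated values of
$\dim V_X$. If $S=0$, then $M$ is an equator and the theorem describes the
familiar first eigenspace of $\Sph^n$. Assume from now on that $S$ is a
positive constant. Then $n\ge2$, because $\tr A=0$. Simons' inequality
\cite{Simons}, which holds on every closed minimal hypersurface of the unit
sphere, states that
\begin{equation}\label{simons}
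 \int_M S(S-n)\,d\sigma\ge0 .
\end{equation}
Hence $S\ge n$.

\paragraph{The eigenfunction.}
Suppose that the theorem fails. Then either $\lambda_1<n$, or $\lambda_1=n$ and
$\ker(L-n)\ne V_X$. Either way there is a function $f$ with
\begin{equation}\label{f}
 Lf=\lambda f,\qquad \lambda=\lambda_1\le n,\qquad f\perp V_X,\qquad \|f\|=1 .
\end{equation}
We use the three ratios
\[
 p=\frac\lambda n,\qquad x=\frac nS,\qquad y=px=\frac\lambda S,
\]
all of which lie in $(0,1]$.

\paragraph{The potential.}
The kernel of $\bar\Delta+n+1$ consists of the linear functions, and the
measure $f\,d\sigma$ annihilates them. By the Fredholm alternative there is
$u\in H^1(\Sph^{n+1})$ such that
\begin{equation}\label{weak}
 \int_{\Sph^{n+1}}\bigl(\langle du,d\varphi\rangle-(n+1)u\varphi\bigr)
 =2(f,\varphi)\qquad\bigl(\varphi\in H^1(\Sph^{n+1})\bigr).
\end{equation}
Since $M$ and $f$ are smooth, the restrictions $u_\pm=u|_{\Omega_\pm}$ are
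smooth up to $M$. This is the classical regularity theorem for transmission
problems \cite[Chapter~4]{McLean}. Let $g$ be their common trace, and let
$h_\pm=\partial_\nu u_\pm$ on $M$. Integration by parts in \eqref{weak} gives
\[
 \bar\Delta u_\pm+(n+1)u_\pm=0,\qquad h_--h_+=2f .
\]
The choice $\varphi=1$ shows that $u$ has mean zero. The choice $\varphi=u$ and
the Poincar\'e inequality on the sphere then give
\begin{equation}\label{E}
 E:=(f,g)\ge0 .
\end{equation}

\subsection{The gradient of the potential}
On the cones over $\Omega_\pm$ put $U(r\xi)=ru(\xi)$, where $r>0$ and
$|\xi|=1$. The Euclidean Laplacian of $U$ is
$r^{-1}(\bar\Delta u+(n+1)u)=0$. The Euclidean gradient $F$ of $U$ is therefore
harmonic and homogeneous of degree zero, so $\bar\Delta F=0$ in $\Omega_\pm$.
Its traces on $M$ are
\begin{equation}\label{traces}
 F_\pm=\nabla g+gX+h_\pm\nu=F_0\mp f\nu,\qquad F_0=\tfrac12(F_++F_-).
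\end{equation}
For maps $G,Z$ into $\R^{n+2}$ that are Lipschitz on each side of $M$, define
\[
 \En(G,Z)=\frac12\sum_\pm\int_{\Omega_\pm}\langle dG,dZ\rangle,
 \qquad \En(G)=\En(G,G).
\]
The first identity below is a form of Reilly's formula \cite{Reilly}.

\begin{lemma}\label{lem:green}
We have $\En(F)=(2\lambda-n)E$. If $Z$ has traces $Z_\pm=\pm f\nu$, then
$\En(F,Z)=(n-\lambda)E$.
\end{lemma}
\begin{proof}
For $v$ tangent to $M$, differentiation of \eqref{traces} gives
\[
 dF_\pm(v)=\nabla_v\nabla g+gv-h_\pm Av
           +\langle\nabla h_\pm+A\nabla g,v\rangle\nu .
\]
The Euclidean Hessian of $U$ is symmetric and trace-free, and it annihilates
$X$. Its value on $\nu$ is thus determined by its values on $TM$. Using
$\tr A=0$, we find
\[
 \partial_\nu F_\pm=\nabla h_\pm+A\nabla g+(Lg-ng)\nu .
\]
Since $F$ is harmonic, Green's formula gives
$2\En(F,Z)=(\partial_\nu F_-,Z_-)-(\partial_\nu F_+,Z_+)$ for every $Z$. When
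$Z_\pm=\pm f\nu$, the right side is $-2(f,Lg-ng)=2(n-\lambda)E$. When $Z=F$, we
use
\[
 (\partial_\nu F_\pm,F_\pm)=(h_\pm,2Lg-ng)+(A\nabla g,\nabla g).
\]
The last term cancels in the difference, which equals
$2(f,2Lg-ng)=2(2\lambda-n)E$.
\end{proof}

\section{Two energy estimates on the normal collar}\label{sec:collar}
This section does not involve $f$. At a point of $M$, let $e_1,\ldots,e_n$ be
orthonormal principal directions with principal curvatures $\kappa_i$, and put
$b_i=\kappa_i/\sqrt S$. We will use only that
\begin{equation}\label{b}
 \sum_i b_i=0,\qquad \sum_i b_i^2\le1 .
\end{equation}
These two conditions force $|b_i|<1$.

\subsection{Normal coordinates}
Let $Y(a,\theta)=\cos\theta\,X(a)+\sin\theta\,\nu(a)$ and
$\theta_0=\arctan(1/\sqrt S)$. The differential of $Y$ multiplies $e_i$ by
$\cos\theta-\kappa_i\sin\theta$, which is positive for $|\theta|\le\theta_0$.
So $Y$ is a local diffeomorphism in this range. The next lemma is a special
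case of Howard's rolling theorem \cite[Theorem~3]{Howard}; see also
\cite[Proposition~2.1]{DSS}. We include a proof.

\begin{lemma}\label{lem:collar}
The map $Y$ is injective on $M\times(-\theta_0,\theta_0)$.
\end{lemma}
\begin{proof}
Let $\theta_*\le\theta_0$ be maximal such that $Y$ is injective on
$M\times(-\theta_*,\theta_*)$. It is positive because $M$ is embedded. Suppose
that $\theta_*<\theta_0$. A local diffeomorphism that is injective on a compact
set is injective near that set. Hence two distinct points of
$M\times[-\theta_*,\theta_*]$ have the same image $\xi$. Composing $|\theta|$
with the two local inverses of $Y$ gives functions $r_1,r_2$ near $\xi$.

The open sets $\{r_1<\theta_*\}$ and $\{r_2<\theta_*\}$ are disjoint, and $\xi$
lies in both closures. Thus $r_1(\xi)=r_2(\xi)=\theta_*$, both functions are
smooth near $\xi$ with unit gradient, and $r_2\ge\theta_*$ on
$\{r_1\le\theta_*\}$. It follows that $\bar\nabla r_2=-\bar\nabla r_1$ at
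$\xi$, and that the Hessian of $r_1+r_2$ at $\xi$ is nonnegative on the tangent
space of $\{r_1=\theta_*\}$. This Hessian vanishes in the remaining direction,
since $|\bar\nabla r_1|=|\bar\nabla r_2|=1$. So
$\bar\Delta(r_1+r_2)(\xi)\ge0$.

On the other hand, each $\bar\Delta r_k(\xi)$ is the derivative at $r=\theta_*$
of a function of the form $\sum_i\log(\cos r\mp\kappa_i\sin r)$. Such a
function is strictly concave, and by minimality its derivative vanishes at
$r=0$. Hence $\bar\Delta r_k(\xi)<0$ for $k=1,2$, a contradiction.
\end{proof}

In particular $Y$ embeds $\{0<\pm\theta<\theta_0\}$ in $\Omega_\pm$. On each of
these two halves we use the coordinate $z=\sqrt S\,|\tan\theta|\in(0,1)$, and
we put $J_\pm=\prod_i(1\mp zb_i)$. The volume element is
$S^{-1/2}\cos^{n+2}\theta\,J_\pm\,dz\,d\sigma$. The Dirichlet integral of a map
$G$ over one half is therefore
\begin{equation}\label{dirichlet}
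 \int_M\int_0^1 J_\pm\left(\sqrt S\cos^{n-2}\theta\,|\partial_zG|^2
  +\frac{\cos^n\theta}{\sqrt S}\sum_i\frac{|e_iG|^2}{(1\mp zb_i)^2}\right)
  dz\,d\sigma ,
\end{equation}
where $e_iG$ is the derivative along $M$ at fixed $z$. Since $n\ge2$ and
$\cos^{-2}\theta=1+z^2/S$,
\begin{equation}\label{cos}
 e^{-xz^2/2}\le\cos^n\theta\le\cos^{n-2}\theta\le1 .
\end{equation}

\subsection{The Jacobian}
\begin{lemma}\label{lem:jacobian}
For $0\le z<1$ and every $i$,
\begin{gather}
 (1-z)e^z\le J_\pm\le1,\label{J1}\\
 \frac{(1\mp zb_i)^2}{J_\pm}\le b_i^2(1+z)e^z+\frac{1-b_i^2}{1-z},\label{J2}\\
 \frac{J_+}{(1-zb_i)^2}+\frac{J_-}{(1+zb_i)^2}
   \le\frac{e^z}{1-z}+\frac{e^{-z}}{1+z}.\label{J3}
\end{gather}
\end{lemma}
\begin{proof}
For $s<1$ let $W(s)=(1-s)e^s\in(0,1]$. Then
\[
 \log W(s)=-s^2\int_0^1\frac{t\,dt}{1-st},
\]
and the integral increases with $s$. Consequently
\begin{equation}\label{W}
 W(z)^{b^2}\le W(zb)\le W(-z)^{b^2}\qquad(|b|\le1).
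\end{equation}
By \eqref{b}, $J_\pm=\prod_jW(\pm zb_j)$, and \eqref{J1} follows.

By symmetry it suffices to prove \eqref{J2} for $J_+$. Put $q=b_i^2$. From
\eqref{W} and $-2b_i\le1+q$ we get
\[
 \frac{(1-zb_i)^2}{J_+}
 =\frac{W(zb_i)\,e^{-2zb_i}}{\prod_{j\ne i}W(zb_j)}
 \le\frac{W(-z)^q\,e^{(1+q)z}}{W(z)^{1-q}}
 =\bigl((1+z)e^z\bigr)^q\left(\frac1{1-z}\right)^{1-q}.
\]
This weighted geometric mean is at most the arithmetic mean in \eqref{J2}.

Finally, $J_\pm\le W(\pm zb_i)$. So the left side of \eqref{J3} is at most
$k(zb_i)+k(-zb_i)$, where $k(s)=e^s/(1-s)$. The Taylor coefficients of $k$ are
positive, so this sum is at most $k(z)+k(-z)$.
\end{proof}

\subsection{The trace and extension inequalities}
For smooth $\Psi\colon M\to\R^{n+2}$, define the quadratic form
\[
 N(\Psi)=\alpha\sqrt S\,\|d\Psi\|^2+\frac{\|L\Psi\|^2}{4\sqrt S},
 \qquad \alpha=\frac{11}5+\frac{3x}{10}.
\]

\begin{proposition}\label{prop:trace}
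Let $G\colon\Omega_\pm\to\R^{n+2}$ be Lipschitz, with trace $G_\pm$ on $M$.
For every smooth $\Psi$,
\[
 \int_{\Omega_\pm}|dG|^2\ge2(G_\pm,L\Psi)-N(\Psi).
\]
\end{proposition}
\begin{proof}
The two sides are alike, so we treat $\Omega_+$. Use the cutoff
\[
 \eta(z)=(1-z)^{3/2}e^{-z/2},\qquad
 \eta'(z)^2=\tfrac14(1-z)(4-z)^2e^{-z}.
\]
Integrate the derivative of $\eta(z)\,(G(\cdot,z),L\Psi)$ over $[0,1]$, and
integrate by parts on $M$ in the term containing $\eta'$. This gives
\[
 (G_+,L\Psi)=-\int_M\int_0^1\Bigl(\eta\,\langle\partial_zG,L\Psi\rangle
       +\eta'\sum_i\langle e_iG,e_i\Psi\rangle\Bigr)dz\,d\sigma .
\]
Apply $2|\langle v,w\rangle|\le c|v|^2+c^{-1}|w|^2$ to each term, where $c$ is
the coefficient of $|\partial_zG|^2$ or $|e_iG|^2$ in \eqref{dirichlet}. In
view of \eqref{cos}, it remains to prove that at every point of $M$,
\begin{equation}\label{two}
 \int_0^1\frac{\eta^2}{J_+}\,e^{xz^2/2}\,dz\le\frac14,\qquad
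 \int_0^1\frac{\eta'^2(1-zb_i)^2}{J_+}\,e^{xz^2/2}\,dz\le\alpha .
\end{equation}

By \eqref{J1} and $xz^2\le z$, the first integral is at most
\[
 \int_0^1(1-z)^2e^{-3z/2}\,dz
 \le\int_0^1(1-z)^2\left(1-\frac{3z}2+\frac{9z^2}8\right)dz
 =\frac13-\frac18+\frac3{80}<\frac14 .
\]
For the second, convexity and $\sqrt e<\frac53$ give
$e^{xz^2/2}\le1+\frac23xz^2$. By \eqref{J2}, the rest of the integrand is at
most $b_i^2w_1+(1-b_i^2)w_0$, where
\[
 w_1=\tfrac14(1-z^2)(4-z)^2,\qquad w_0=\tfrac14(4-z)^2e^{-z}.
\]
These two functions satisfy
\begin{align*}
 \int_0^1w_1\,dz&=\frac{11}5,&
 \int_0^1z^2w_1\,dz&=\frac8{21}<\frac9{20},\\
 \int_0^1w_0\,dz&=\frac52-\frac5{4e}<\frac{11}5,&
 \int_0^1z^2w_0\,dz&=2-\frac{17}{4e}<\frac9{20}.
\end{align*}
So the second integral in \eqref{two} is at most
$\frac{11}5+\frac{2x}3\cdot\frac9{20}=\alpha$.
\end{proof}

\begin{proposition}\label{prop:extension}
For every smooth $\Phi\colon M\to\R^{n+2}$ there is a map $Z$, Lipschitz on
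each side of $M$, with traces $Z_\pm=\pm\Phi$ and
\[
 \En(Z)\le\sqrt S\,\|\Phi\|^2+\frac{\|d\Phi\|^2}{2\sqrt S}.
\]
\end{proposition}
\begin{proof}
Let $Z=\pm(1-z)\Phi$ on the half of the collar in $\Omega_\pm$, and let $Z=0$
outside the collar. Average \eqref{dirichlet} over the two sides and bound the
cosines by $1$. Since $J_\pm\le1$, the normal derivatives contribute at most
$\sqrt S\,\|\Phi\|^2$. By \eqref{J3}, the tangential derivatives contribute at
most $\|d\Phi\|^2/(2\sqrt S)$ times
\[
 \int_0^1\bigl((1-z)e^z+(1-z)^2e^{-z}\bigr)\,dz=(e-2)+\left(1-\frac2e\right)<1 .
 \qedhere
\]
\end{proof}

\section{Comparison of the two estimates}\label{sec:comparison}
We return to the eigenfunction \eqref{f} and build two test functions from it.

\paragraph{The normal test function.}
Let $\Phi=f\nu$. From $L\nu=S\nu$ we get
$L\Phi=(S+\lambda)f\nu+2A\nabla f$. The two summands are pointwise orthogonal,
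and $\|A\nabla f\|^2\le S\lambda$. Hence
\begin{equation}\label{Phi}
 \|\Phi\|=1,\qquad \|d\Phi\|^2=(\Phi,L\Phi)=S(1+y),\qquad
 \|L\Phi\|^2\le S^2\bigl((1+y)^2+4y\bigr)\le S^2(1+7y).
\end{equation}

\paragraph{The tangential test function.}
The $i$-th Euclidean component of $\nabla f$ has integral
$(\nabla f,\nabla X^i)=n(f,X^i)=0$. We can therefore solve $L\Psi=\nabla f$ for
a smooth map $\Psi\colon M\to\R^{n+2}$. Expansion in eigenfunctions gives
$\lambda_1\|d\Psi\|^2\le\|L\Psi\|^2$. Since $\lambda=\lambda_1$, this and
\eqref{traces} yield
\begin{equation}\label{Psi}
 \|L\Psi\|^2=\lambda=Sy,\qquad \|d\Psi\|^2\le1,\qquad
 (F_0,L\Psi)=(\nabla g,\nabla f)=\lambda E .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{sec:potential}, it is enough to derive a contradiction from
\eqref{f}. Let $Z$ be the extension of $\Phi=f\nu$ given by
Proposition~\ref{prop:extension}, and put
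\[
 G=F-\tfrac13Z,\qquad\text{so that}\qquad G_\pm=F_0\mp\tfrac43\Phi .
\]
Lemma~\ref{lem:green} and \eqref{E} give $\En(F,Z)\ge0$, and \eqref{Phi} gives
$\En(Z)\le\frac12\sqrt S\,(3+y)$. Thus
\begin{equation}\label{upper}
 \En(G)\le\En(F)+\frac19\En(Z)
 \le(2\lambda-n)E+\sqrt S\left(\frac16+\frac y{18}\right).
\end{equation}

For a lower bound, apply Proposition~\ref{prop:trace} on $\Omega_\pm$ with the
test function $\frac12(p\Psi\mp\Phi/\sqrt S)$, and average the two
inequalities. All the mixed terms cancel, and we are left with
\begin{equation}\label{average}
 \En(G)\ge p\,(F_0,L\Psi)+\frac{4\,(\Phi,L\Phi)}{3\sqrt S}
        -\frac14\left(p^2N(\Psi)+\frac{N(\Phi)}S\right).
\end{equation}
By \eqref{Phi} and \eqref{Psi}, the first two terms equal $p\lambda E$ and
$\frac43\sqrt S\,(1+y)$, and
\[
 \frac1{\sqrt S}\left(p^2N(\Psi)+\frac{N(\Phi)}S\right)
 \le\alpha(p^2+1+y)+\frac14+2y .
\]
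Now $p^2+1+y\le3$ and $x=y+(1-p)x\le y+1-p^2$. Therefore
\[
 \alpha(p^2+1+y)\le\frac{11}5(p^2+1+y)+\frac9{10}(y+1-p^2)
 \le\frac{22}5+\frac{31y}{10}.
\]
The quantity subtracted in \eqref{average} is thus at most
$\sqrt S\,(\frac{93}{80}+\frac{51y}{40})$, and we obtain
\begin{equation}\label{lower}
 \En(G)\ge\frac{\lambda^2}nE+\sqrt S\left(\frac{41}{240}+\frac{7y}{120}\right).
\end{equation}
Since $E\ge0$ and
\[
 \frac{\lambda^2}n\ge2\lambda-n,\qquad \frac{41}{240}>\frac16,\qquad
 \frac7{120}>\frac1{18},
\]
the bounds \eqref{upper} and \eqref{lower} are incompatible. So no function
satisfies \eqref{f}, and the theorem follows.
\end{proof}

\section{A pinching condition on the second fundamental form}\label{sec:pinching}
The argument never differentiates $S$, so it tolerates a small oscillation of
$S$. We have not tried to optimize the constant below.

\begin{proposition}\label{prop:pinching}
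The conclusions of Theorem~\ref{main} hold if the constancy of $S$ is replaced
by the condition $\min_MS\ge\frac{319}{320}\max_MS$.
\end{proposition}
\begin{proof}
We may assume that $S_0=\max_MS$ is positive. Then $S_0\ge n$ by
\eqref{simons}. Define $x$, $y$, $b_i$, $\theta_0$, $z$ and $N$ with $S_0$ in
place of $S$. The conditions \eqref{b} still hold, so all of
Section~\ref{sec:collar} is valid with $S_0$. Lemma~\ref{lem:green} and the
identity $L\nu=S\nu$ do not require $S$ to be constant. The statements
\eqref{Phi} and \eqref{Psi} also hold with $S_0$, except that now
\[
 S_0\left(\frac{319}{320}+y\right)\le\|d\Phi\|^2=(\Phi,L\Phi)\le S_0(1+y).
\]
Thus \eqref{upper} is unchanged. In \eqref{lower}, the constant
$\frac{41}{240}$ decreases by $\frac43\cdot\frac1{320}$ and becomes $\frac16$.
Since $y>0$, the two bounds remain incompatible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chen}
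R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal
hypersurfaces with constant scalar curvature}, preprint, 2026.
\arxiv{2611.26893}.

\bibitem{ChoiWang}
H. I. Choi and A.-N. Wang, \emph{A first eigenvalue estimate for minimal
hypersurfaces}, J. Differential Geom. \textbf{18} (1983), no.~3, 559--562.

\bibitem{DSS}
J. A. J. Duncan, Y. Sire, and J. Spruck, \emph{An improved eigenvalue estimate
for embedded minimal hypersurfaces in the sphere}, Int. Math. Res. Not. IMRN
(2024), no.~18, 12556--12567.

\bibitem{GeYang}
J. Ge and X. Yang, \emph{The first positive eigenvalue of the Dirac operator on
isoparametric hypersurfaces in the unit sphere}, preprint, 2026.
\arxiv{2611.38512}.

\bibitem{Howard}
R. Howard, \emph{Blaschke's rolling theorem for manifolds with boundary},
Manuscripta Math. \textbf{99} (1999), no.~4, 471--483.

\bibitem{McLean}
W. McLean, \emph{Strongly elliptic systems and boundary integral equations},
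Cambridge University Press, Cambridge, 2000.

\bibitem{Reilly}
R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian
manifold}, Indiana Univ. Math. J. \textbf{26} (1977), no.~3, 459--472.

\bibitem{Simons}
J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2)
\textbf{88} (1968), no.~1, 62--105.

\bibitem{SuhYang}
Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal hypersurfaces
in a unit sphere}, Commun. Contemp. Math. \textbf{9} (2007), no.~2, 183--200.

\bibitem{Takahashi}
T. Takahashi, \emph{Minimal immersions of Riemannian manifolds}, J. Math. Soc.
Japan \textbf{18} (1966), no.~4, 380--385.

\bibitem{TangYan}
Z. Tang and W. Yan, \emph{Isoparametric foliation and Yau conjecture on the
first eigenvalue}, J. Differential Geom. \textbf{94} (2013), no.~3, 521--540.

\bibitem{Yau}
S.-T. Yau, \emph{Problem section}, Seminar on Differential Geometry, Ann. of
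Math. Stud., vol.~102, Princeton University Press, Princeton, NJ, 1982,
669--706.

\bibitem{Zhao}
Y. Zhao, \emph{The first eigenvalue of embedded minimal hypersurfaces in the
unit sphere}, preprint, 2026. \arxiv{2603.20890}.

\end{thebibliography}
\end{document}
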